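\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\scshape}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\normalsize\scshape}{\thesubsection}{1em}{}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\gwi}{G\wr\mathcal{I}_n}
\newcommand{\Cong}{\mathfrak{C}}

\title{\scshape Counting Congruences on the Partial Automorphism Monoid of a Free Group Action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brookes described the congruences on the partial automorphism monoid of a free $G$-act of rank $n$. He deduced that, if $G$ is finite and its chief series have $c$ terms, the number of congruences lies between constant multiples of $n^c$ and $n^{2c-1}$. We give a short, self-contained proof of both results. No classification of subgroups is needed: apart from a rank and one bounded choice, a congruence is recorded by a single decreasing sequence of normal subgroups of $G\times G$. The same sequence shows that the exact order of growth is $n^{c+z}$, where $z$ is the number of central chief factors of $G$.
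\end{abstract}

{\small
\noindent\textbf{Keywords:} Partial automorphism monoid, Wreath product, Congruences, Chief series

\noindent\textbf{Mathematics Subject Classification:} 20M20, 20M18, 20E22
}

\section{Introduction}

The congruences on a monoid of transformations are often governed by its ideals and the normal subgroups of its maximal subgroups. The first results of this kind are due to Mal'cev \cite{Malcev}, for the full transformation monoid, and Liber \cite{Liber}, for the symmetric inverse monoid $\mathcal{I}_n$. A general framework is developed in \cite{EastRuskuc}.

Replacing the underlying set of $\mathcal{I}_n$ by an independence algebra \cite{Gould} gives a wider family of inverse monoids, whose congruences were studied by Lima \cite{Lima}. For a free act of rank $n$ over a group $G$, the monoid is the partial wreath product $\gwi$. Brookes \cite[Theorem 3.11]{Brookes} described its congruence lattice $\Cong(\gwi)$ by means of subgroups of the groups $G^i$ and $G\wr\mathcal{S}_m$. His paper culminates in the estimate \cite[Theorem 5.8]{Brookes}
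\[
An^{c}\leq|\Cong(\gwi)|\leq Bn^{2c-1},
\]
where $G$ is finite, $c$ is the number of terms in a chief series of $G$, and $A,B>0$ depend only on $G$. We know of no proof other than his. Its first stage combines Lima's decomposition with the theory of idempotent separating congruences and Preston's theorem on Brandt semigroups \cite{Preston}. Its second stage classifies the permutation invariant normal subgroups of $G^i$, starting from Goursat's lemma, and the normal subgroups of $G\wr\mathcal{S}_m$, starting from Usenko's work on semidirect products \cite{Usenko}. These normal subgroups had also been studied by Ore \cite{Ore}.

Here we prove the description and the estimate without any of these results. For the first stage we adapt the classical argument for $\mathcal{I}_n$, a possibility that Brookes mentions; writing the classes as cosets makes the verification brief. The main saving is in the second stage, where two short lemmas take the place of the classifications, which we neither use nor reprove. An invariant subgroup of $G^i$ is determined by two subgroups of $G^2$, and for a given congruence these subgroups interlace as $i$ varies. The exponent $2c-1$ is then just the number of terms in a chief series of $G^2$.

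The manipulation of tuples in Lemma \ref{pair} comes from \cite[Lemmas 4.4 and 4.5]{Brookes}, and our lower bounds use the same kinds of subgroups as \cite[Section 5]{Brookes}. What we add is the single interlacing sequence, the use of an index bound to handle $G\wr\mathcal{S}_m$, and the exact exponent of growth for every finite group.

Section 2 fixes notation, and Section 3 describes the congruences for an arbitrary group $G$. Section 4 contains the two lemmas on groups. In Section 5 we deduce Brookes's estimate and afterwards sharpen it.

\section{Preliminaries}

Let $G$ be a group, let $n\geq1$ and put $[n]=\{1,\dots,n\}$. Maps are composed from left to right. We write $\mathcal{S}_i$ and $\mathcal{A}_i$ for the symmetric and alternating groups, and $N^i$ for the $i$th direct power of a group $N$. A congruence is \emph{idempotent separating} if no class contains two idempotents, and $\Cong_{IS}(\gwi)$ is the set of such congruences. Decreasing sequences may have repeated terms, whereas the terms of a chain are distinct.

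\subsection{The monoid $\gwi$}

A partial automorphism of the free $G$-act on $x_1,\dots,x_n$ is given by a rule $x_j\mapsto g_jx_{j\sigma}$, where $\sigma\in\mathcal{I}_n$, $j$ runs over the domain of $\sigma$, and $g_j\in G$. Record it as the matrix with $g_j$ in position $(j,j\sigma)$ and $0$ elsewhere. Then $S=\gwi$ becomes the monoid of $n\times n$ matrices over $G\cup\{0\}$ with at most one nonzero entry in each row and column.

For $a\in S$, let $\dom(a)$ and $\im(a)$ be the sets indexing its nonzero rows and columns, and let $\rk(a)$ be their common size. The matrix $a^{-1}$ is obtained by transposing $a$ and inverting its nonzero entries. The idempotents are the partial identity matrices $e_X$ for $X\subseteq[n]$, and
\[
aa^{-1}=e_{\dom(a)},\qquad a^{-1}a=e_{\im(a)}.
\]
If $\rk(b)\leq\rk(a)$, there is $s\in S$ with $\dom(sa)=\dom(b)$, and then $b=sa(sa)^{-1}b$. Hence the ideals of $S$ are the sets $I_k=\{a\mid\rk(a)\leq k\}$ for $0\leq k\leq n$.

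The elements with domain and image $X$ form a group $W_X$ with identity $e_X$. If $a$ has domain $X$ and image $Y$, then $W_Xa$ is the set of all elements with this domain and image. Moreover $w\mapsto a^{-1}wa$ is an isomorphism $W_X\to W_Y$ taking diagonal matrices to diagonal matrices.

We write $W_i=W_{[i]}$. This is the wreath product $G\wr\mathcal{S}_i$, and its diagonal matrices form the subgroup $G^i$. Let $\pi\colon G^i\to G^{i-1}$ delete the last coordinate, so that $t\pi=e_{[i-1]}t=te_{[i-1]}$.

\subsection{Chief series}

We use the Jordan--H\"older theorem in the following form: if $H$ is a normal subgroup of a finite group $W$, then all maximal chains of normal subgroups of $W$ contained in $H$ have the same number of terms.

For finite $G$, a \emph{chief series} is a maximal chain of normal subgroups, and $c(G)$ is its number of terms, counting both $1$ and $G$. As $L$ runs through a chief series of $G$, the groups $L\times1$ and $G\times L$ form a chief series of $G^2$. Thus
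\begin{equation}\label{square}
c(G^2)=2c(G)-1.
\end{equation}

\section{The Description of Congruences}

In this section $G$ may be infinite.

\begin{definition}
Let $1\leq m\leq n$. A \emph{closed sequence starting at $m$} is a sequence $(K_m,\dots,K_n)$ of normal subgroups $K_i\trianglelefteq W_i$ such that
\[
K_i\leq G^i\quad\text{and}\quad K_i\pi\leq K_{i-1}\qquad\text{for } m<i\leq n.
\]
\end{definition}

Given a closed sequence and a set $X\subseteq[n]$ of size $i\geq m$, put $K_X=s^{-1}K_is\leq W_X$, where $s$ has domain $[i]$ and image $X$. Two choices of $s$ differ by a left factor from $W_i$, so $K_X$ does not depend on the choice. Using $s$ for $\dom(a)$ and $sa$ for $\im(a)$ gives
\begin{equation}\label{coset}
K_{\dom(a)}\,a=a\,K_{\im(a)}\qquad\text{if }\rk(a)\geq m.
\end{equation}
We also have
\begin{equation}\label{restrict}
ke_Y=e_Yk\in K_Y\qquad\text{if }k\in K_X,\ Y\subseteq X\text{ and }|Y|\geq m.
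\end{equation}
This is trivial for $Y=X$. Otherwise $k$ is diagonal, and it suffices to delete one point of $X$ at a time. When $|Y|=i-1$, choose $s$ to carry $[i-1]$ onto $Y$; then \eqref{restrict} is the inclusion $K_i\pi\leq K_{i-1}$ conjugated by $s$.

\begin{theorem}[{\cite[Theorem 3.11]{Brookes}}]\label{description}
For each closed sequence $(K_m,\dots,K_n)$ there is a congruence on $\gwi$ whose classes are $I_{m-1}$ and the cosets $K_{\dom(a)}\,a$ with $\rk(a)\geq m$. Every non-universal congruence arises from exactly one closed sequence.
\end{theorem}

\begin{proof}
The cosets $K_Xa$ are the orbits of $K_X$ on the elements with domain $X$, so the given sets partition $S$. As $I_{m-1}$ is an ideal, we need only check compatibility for a pair $a$, $ka$ with $\rk(a)\geq m$ and $k\in K_{\dom(a)}$. Let $s\in S$ and put $Y=\dom(as)\subseteq\dom(a)$. If $|Y|<m$, then $as$ and $kas$ both lie in $I_{m-1}$. Otherwise $kas=(ke_Y)as\in K_Yas$ by \eqref{restrict}. This proves right compatibility. By \eqref{coset}, the symmetric argument proves left compatibility.

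Conversely, let $\rho$ be a non-universal congruence. The class of $0$ is a proper ideal, so it is $I_{m-1}$ for some $1\leq m\leq n$. We claim that related elements outside $I_{m-1}$ have the same domain and the same image. Indeed, an $m$-element set $Y$ lies in $\dom(a)$ exactly when $e_Ya\notin I_{m-1}$, and this condition depends only on the class of $a$. If $\rk(a)\geq m$, then $\dom(a)$ is the union of these sets $Y$. Images are treated symmetrically.

For $m\leq i\leq n$ put $K_i=\{w\in W_i\mid w\mathrel{\rho}e_{[i]}\}$, a normal subgroup of $W_i$. Suppose that $i>m$ and $w\in K_i$. For $j\in[i]$ and $Y=[i]\setminus\{j\}$ we have $e_Yw\mathrel{\rho}e_Y$, so $\im(e_Yw)=Y$ by the claim. Thus the permutation underlying $w$ fixes each $j$, that is, $w\in G^i$. The case $j=i$ also gives $w\pi\in K_{i-1}$. Hence the sequence is closed.

Let $a$ have domain $X$, where $|X|\geq m$. By the claim its class lies in $W_Xa$. For $w\in W_X$ we have
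\[
wa\mathrel{\rho}a\iff w\mathrel{\rho}e_X\iff w\in K_X,
\]
first by multiplying by $a^{-1}$ or $a$, and then by conjugating between $W_X$ and $W_{|X|}$. So the class of $a$ is $K_Xa$. The sequence is unique because $I_{m-1}$ and $K_i$ are the classes of $0$ and $e_{[i]}$.
\end{proof}

The list of classes shows that a congruence is idempotent separating exactly when its sequence starts at $m=1$.

\begin{remark}
In the notation of \cite{Brookes}, $K_m$ is $L$ and $K_i$ is $T_i$ for $i>m$. The three-part decomposition given there can be read off from the classes. Its parts are the Rees congruence of $I_{m-1}$, the congruence induced by $K_m$ on the Brandt semigroup $I_m/I_{m-1}$, and the idempotent separating congruence with sequence $(G,\dots,G^{m-1},K_m\cap G^m,K_{m+1},\dots,K_n)$.
\end{remark}

\section{Normal subgroups of direct powers and wreath products}

\subsection{Invariant subgroups of $G^i$}

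Call $T\leq G^i$ \emph{invariant} if it is closed under permuting coordinates. The normal subgroups of $W_i$ contained in $G^i$ are precisely the invariant normal subgroups of $G^i$. For $i\geq2$ define
\[
P(T)=\{(t_1,t_2)\mid t\in T\},\qquad U(T)=\{(x,y)\mid(x,y,\dots,y)\in T\}.
\]
Then $U(T)\leq P(T)\leq G^2$. The group $P(T)$ is the image of $T$ under a surjective homomorphism, and $U(T)$ is its preimage under a homomorphism. So both are normal in $G^2$ when $T$ is normal in $G^i$.

\begin{lemma}\label{pair}
Let $i\geq2$ and let $T\leq G^i$ be invariant.
\begin{enumerate}
\item[(i)] $T$ is determined by $i$, $P(T)$ and $U(T)$.
\item[(ii)] If $i\geq3$, then $P(T)\leq U(T\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a tuple a \emph{transfer} if, for some $(x,y)\in P(T)$, it has $x^{-1}y$ in one position, $y^{-1}x$ in another, and $1$ elsewhere. Every transfer lies in $T$, by invariance and the identity
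\[
(x,y,t_3,\dots,t_i)^{-1}(y,x,t_3,\dots,t_i)=(x^{-1}y,y^{-1}x,1,\dots,1).
\]
Let $t\in T$ and $3\leq j\leq i$. By invariance $(t_j,t_2)\in P(T)$. So right multiplication by a suitable transfer replaces the entry $t_j$ by $t_2$ and affects just one other position, which we may choose freely.

(i) Do this for $j=3,\dots,i$, always choosing the first position. The result is an element of $T$ of the form $(u,t_2,\dots,t_2)$. Hence $T$ is generated by the transfers, which depend only on $i$ and $P(T)$, together with the tuples $(x,y,\dots,y)$ for $(x,y)\in U(T)$.

(ii) Do it instead for $j=3,\dots,i-1$, always choosing the last position. The result is an element of $T$ of the form $(t_1,t_2,\dots,t_2,u)$, so $(t_1,t_2)\in U(T\pi)$.
\end{proof}

\subsection{Normal subgroups of $G\wr\mathcal{S}_m$}

From now on $G$ is finite, and $r$ is the number of normal subgroups of $G^2$.

\begin{lemma}[{\cite[Corollary 5.2]{Brookes}}]\label{bounded}
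There is a constant $\lambda$, depending only on $G$, such that each $W_m$ has at most $\lambda$ normal subgroups.
\end{lemma}

\begin{proof}
Each $W_m$ is finite, so we may assume that $m\geq5$. By Lemma \ref{pair}(i), at most $r^2$ normal subgroups lie in $G^m$.

Let $K$ be any other normal subgroup. Its image in $\mathcal{S}_m$ is normal and nontrivial, so contains $\mathcal{A}_m$. Elements of $K$ therefore conjugate the first factor of $G^m$ onto each of the others, and so all $m$ factors have the same image in $W_m/K$. Thus the image of $G^m$ has order at most $|G|$, and its index is at most $2$. By Cayley's theorem, $K$ is the kernel of a homomorphism $W_m\to\mathcal{S}_{2|G|}$. Since $W_m$ is generated by one factor $G$ and two permutations, there are at most $((2|G|)!)^{|G|+2}$ such homomorphisms.
\end{proof}

\section{The Growth of the Congruence Lattice}

\subsection{The polynomial bounds}

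A chain with $h$ terms has $\binom{k+h-1}{h-1}$ decreasing sequences of length $k\geq0$. For other posets a rough bound is enough.

\begin{lemma}\label{sequences}
Suppose that a nonempty poset has at most $r$ elements and no chain with more than $h$ terms. Then it has at most $r^h(k+1)^{h-1}$ decreasing sequences of length $k$.
\end{lemma}

\begin{proof}
Such a sequence consists of $h$ constant blocks, some possibly empty. It is specified by a value for each block and the lengths of the first $h-1$ blocks.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.8 and Proposition 5.5]{Brookes}}]\label{main}
Let $G$ be a finite group and $c=c(G)$. There are constants $A,B>0$ such that, for all $n\geq1$,
\[
An^c\leq|\Cong(\gwi)|\leq Bn^{2c-1}
\quad\text{and}\quad
An^{c-1}\leq|\Cong_{IS}(\gwi)|\leq Bn^{2c-2}.
\]
\end{theorem}

\begin{proof}
Let $f_m$ be the number of closed sequences starting at $m$. By Theorem \ref{description},
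\begin{equation}\label{sum}
|\Cong(\gwi)|=1+f_1+\dots+f_n,\qquad|\Cong_{IS}(\gwi)|=f_1.
\end{equation}

Given a closed sequence, put $P_i=P(K_i)$ and $U_i=U(K_i)$ for $m<i\leq n$. For $m<i<n$, Lemma \ref{pair}(ii) gives $P_{i+1}\leq U(K_{i+1}\pi)\leq U_i$. Hence
\begin{equation}\label{interlace}
P_{m+1}\geq U_{m+1}\geq P_{m+2}\geq U_{m+2}\geq\dots\geq P_n\geq U_n.
\end{equation}
This is a decreasing sequence of fewer than $2n$ normal subgroups of $G^2$, and it determines $K_{m+1},\dots,K_n$ by Lemma \ref{pair}(i). There are at most $\lambda$ choices for $K_m$. So \eqref{square} and Lemma \ref{sequences} give
\[
f_m\leq\lambda\,r^{2c-1}(2n)^{2c-2},
\]
and both upper bounds follow from \eqref{sum}.

For the lower bounds, fix a chief series of $G$. Each decreasing sequence $N_m\geq\dots\geq N_n$ of its terms gives a different closed sequence, namely $K_i=N_i^{\,i}$. Hence $f_1\geq\binom{n+c-1}{c-1}$ and
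\[
|\Cong(\gwi)|\geq\sum_{k=0}^{n}\binom{k+c-1}{c-1}=\binom{n+c}{c},
\]
so we may take $A=1/c!$.
\end{proof}

\subsection{The exact exponent}

The proof of Brookes's estimate is now complete. To sharpen it we use one further property of \eqref{interlace}: the groups $P_i$ are themselves invariant.

Fix a chief series of $G$. A factor $L/N$ of consecutive terms is \emph{central} if $[L,G]\leq N$. Let $z$ be the number of central factors and put $d=c(G)+z$. For $i\geq2$, form the chain of powers $L^i$ of the terms of the series. For each central factor $L/N$, insert between $N^i$ and $L^i$ the group
\[
\{t\in L^i\mid t_1N=\dots=t_iN\}.
\]
This group is invariant, and it is normal in $G^i$ because conjugation fixes each coset $t_jN$. We obtain a chain $T_{i,1}<\dots<T_{i,d}$ of invariant normal subgroups of $G^i$, with $T_{i+1,j}\,\pi=T_{i,j}$.

\begin{lemma}\label{height}
Every chain of invariant normal subgroups of $G^2$ has at most $d$ terms.
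\end{lemma}

\begin{proof}
By the Jordan--H\"older theorem for $G^2\trianglelefteq W_2$, it suffices to show that the chain $T_{2,1}<\dots<T_{2,d}$ is maximal. A central factor $L/N$ has prime order, since all its subgroups are normal in $G/N$. In this case both steps from $N^2$ to $L^2$ have prime index.

If $L/N$ is not central, then $[L,G]N=L$. Let $T$ be an invariant normal subgroup with $N^2<T\leq L^2$. By invariance its first projection properly contains $N$, and so equals $L$. Taking commutators with $G\times1$ gives $[L,G]\times1\leq T$. Hence $L\times1\leq T$, and $T=L^2$ by invariance.
\end{proof}

\begin{theorem}\label{exact}
Let $G$ be a finite group with $z$ central chief factors, and let $d=c(G)+z$. There are constants $A,B>0$ such that, for all $n\geq1$,
\[
An^d\leq|\Cong(\gwi)|\leq Bn^d
\quad\text{and}\quad
An^{d-1}\leq|\Cong_{IS}(\gwi)|\leq Bn^{d-1}.
\]
\end{theorem}

\begin{proof}
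Fix $m$. By Lemmas \ref{sequences} and \ref{height}, there are at most $r^dn^{d-1}$ possibilities for $(P_{m+1},\dots,P_n)$. Whenever $P_i=P_{i+1}$, the inclusions \eqref{interlace} force $U_i=P_i$. This leaves at most $d$ of the groups $U_i$ to be chosen, including $U_n$. Therefore $f_m\leq\lambda r^{2d}n^{d-1}$, and \eqref{sum} gives the upper bounds.

Conversely, each sequence $d\geq j_{m+1}\geq\dots\geq j_n\geq1$ gives a different closed sequence, with $K_m=W_m$ and $K_i=T_{i,j_i}$ for $i>m$. Thus $f_m\geq\binom{n-m+d-1}{d-1}$. In particular $f_1\geq\binom{n+d-2}{d-1}$ and $f_1+\dots+f_n\geq\binom{n+d-1}{d}$, so we may take $A=1/d!$.
\end{proof}

Since $0\leq z\leq c-1$, the upper exponent in Theorem \ref{main} is attained exactly when every chief factor is central, that is, when $G$ is nilpotent. The lower exponent is attained exactly when no chief factor is central. These cases include the groups $\mathbb{Z}_2^{\ell}$ and $\mathcal{A}_5^{\ell}$ used in \cite{Brookes} to show sharpness. Intermediate exponents also occur: $G=\mathcal{S}_3$ has $c=3$ and $d=4$.

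\begin{example}\label{perfect}
Let $G=\mathcal{A}_5^{\ell}$, so that $c=d=\ell+1$. Normal subgroups of $G^i$ are products of simple factors, so the invariant ones are the powers $N^i$ with $N\trianglelefteq G$. There are $(k+1)^{\ell}$ decreasing sequences of $k$ such groups $N$.

Suppose that $m\geq5$ and that $K\trianglelefteq W_m$ is not contained in $G^m$. As in Lemma \ref{bounded}, the factors of $G^m$ have a common image in $W_m/K$. Distinct factors commute, so this image is abelian and hence trivial. Thus $K$ is $G\wr\mathcal{A}_m$ or $W_m$, and $f_m=(n-m+2)^{\ell}+2(n-m+1)^{\ell}$. The terms with $m\leq4$ contribute $O(n^{\ell})$ to \eqref{sum}, so $|\Cong(\gwi)|\sim3n^c/c$.
\end{example}

\begin{remark}
Two conventions matter when comparing Theorem \ref{main} with its statement in \cite{Brookes}. First, the constants there are said to lie in $\mathbb{N}$. Example \ref{perfect} with $\ell\geq3$ shows that $A$ must be read as a positive real number. Second, the proofs there count the terms of a chief series, as we do, while the examples count its factors. Terms must be meant, since otherwise the upper bound would already fail for $G=\mathbb{Z}_2$, where the growth is cubic.
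\end{remark}

\end{document}
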